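\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\0}{\mathbf 0}
\newcommand{\z}{\mathbf z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\pd}{\partial}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tf}{\overline{T^*_f\U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Non-Splitting and Coalescence for Non-Isolated Hypersurface Singularities}
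\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the non-splitting theorem of Gabrielov, Lazzeri, and L\^e to hypersurface singularities with critical locus of any dimension. In a deformation with isolated polar activity and empty relative polar curve, the critical locus of the nearby function is connected, and so is every sublevel set of its minimal exponent. As a consequence, a projective hypersurface with vanishing Hessian has connected singular locus, and is a cone if that locus has dimension at most one. This answers a question of Siersma and Tib\u ar. In the opposite direction, we show that special points on a singular curve can coalesce in such a deformation. This gives families of parameterized hypersurfaces in $\C^4$ with constant L\^e numbers and non-constant topological type, which settles Massey's equisingularity question for two-dimensional critical loci. We also exhibit an IPA-deformation that is not prepolar, answering a question of Hepler.
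\end{abstract}

\maketitle

\section{Extending the Non-Splitting Theorem to Non-Isolated Singularities}\label{sec:intro}

Let $\U$ be an open neighborhood of the origin in $\C\times\C^n$, with coordinates $(t,\z)$, and let $f:(\U,\0)\to(\C,0)$ be a non-constant analytic function. We regard $f$ as a family $f_t(\z)=f(t,\z)$, and write $B_\epsilon$ for the closed ball of radius $\epsilon$ about $\0$ in $\C^n$.

Suppose first that $f_0$ has an isolated critical point at $\0$. A theorem of Gabrielov \cite{Ga}, Lazzeri \cite{La}, and L\^e \cite{Le1} says that, if all the critical points of $f_a$ in $B_\epsilon$ lie on $V(f_a)$ for $0<|a|\ll\epsilon\ll1$, then there is only one of them. Thus an isolated singularity cannot split unless some critical point leaves the zero fiber.

For non-isolated singularities, the natural deformations to consider are Massey's deformations with \textbf{isolated polar activity}, or IPA-deformations \cite{MaIPA}. The critical points that leave the zero fiber are then counted by the intersection number $(\Gamma^1_{f,t}\cdot V(t))_\0$ of the relative polar curve. This number is the correction term behind Hepler's deformation formulas for parameterized hypersurfaces \cite{He}. An IPA-deformation is called \textbf{null} when it vanishes. Hepler treats the corank one case of L\^e's Conjecture by combining his formulas with the theorem above, and there the slices have isolated singularities. So we ask: \textbf{what can split in a null deformation of a non-isolated singularity?}

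Our answer uses Saito's \textbf{minimal exponent} $\ta_p(f)$. At a point $p\in V(f)$, this is the negative of the largest root of the reduced Bernstein--Sato polynomial of $f$ at $p$. It is finite exactly at the critical points, and $\min\{1,\ta_p(f)\}$ is the log canonical threshold. Off $V(f)$ we set $\ta_p(f)=\infty$. Our main result places no restriction on the singularities of $f_0$.

\begin{thm}[Theorem \ref{thm:main}]
Suppose that $f$ is a null IPA-deformation and that $\0\in\Sigma f_0$. Then, for $0<|a|\ll\epsilon\ll1$ and every real number $\beta\geq\ta_\0(f_0)$, the set
\[
\{p\in B_\epsilon \mid \ta_p(f_a)\leq\beta\}
\]
is non-empty and connected. In particular, the critical locus $\Sigma f_a\cap B_\epsilon$ is connected.
\end{thm}

The classical theorem is the case $\dim_\0\Sigma f_0=0$. L\^e's proof of it uses A'Campo's theorem on the Lefschetz number of the monodromy. In general, that argument shows only that $\Sigma f_a\cap B_\epsilon$ has Euler characteristic $1$ (Lemma \ref{lem:euler}), which does not bound the number of components. We use the Hodge filtration on the vanishing cycles instead. The two results together show that $\Sigma f_a\cap B_\epsilon$ is contractible when $\dim_\0\Sigma f_0\leq1$ (Corollary \ref{cor:tree}).

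A homogeneous polynomial with vanishing Hessian is a null deformation of its generic hyperplane section. This leads to the following result, whose second assertion answers a question from \cite{ST2}.

\begin{cor}[Corollary \ref{cor:hessian}]
Let $X\subseteq\PP^n$ be a reduced hypersurface of degree at least $2$ with vanishing Hessian. Then the singular locus of $X$ is connected. If it has dimension at most one, then $X$ is a cone.
\end{cor}

One might hope for more than connectedness. When $\Sigma f_a$ is a curve, $f_a$ is topologically a product along it away from finitely many special points, and one might expect these points not to split either. They can split, and this affects a question of Massey \cite{MaLe}: \textbf{does the constancy of the L\^e numbers in a family imply the constancy of the topological type?} Fern\'andez de Bobadilla proved that it does for one-dimensional critical loci in at least five variables \cite{Bo2}, and gave counterexamples with three-dimensional critical loci \cite{Bo1}. As far as we know, dimension two has remained open; see \cite{BM} and \cite{ET}.

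\begin{thm}[Theorem \ref{thm:massey}]
For $k\geq1$, consider the family of irreducible parameterized hypersurfaces in $\C^4$ defined by
\[
f_t=x^3+zy^3+t\,w^kxy^2 .
\]
For all $t$, the critical locus of $f_t$ is the plane $V(x,y)$, and the generic L\^e numbers are $(\lambda^0,\lambda^1,\lambda^2)=(0,6,4)$. For $t\neq0$, the germs $V(f_t)$ and $V(f_0)$ are not homeomorphic, and different values of $k$ give non-homeomorphic germs $V(f_t)$.
\end{thm}

Sections \ref{sec:null} and \ref{sec:V} contain the background. We prove the main theorem and its corollaries in Section \ref{sec:main}. The examples are in Section \ref{sec:coalescence}, where we also answer the question of \cite[Section 2]{He} on whether IPA-deformations are prepolar.

\section{Null IPA-Deformations}\label{sec:null}

We shrink $\U$ whenever it is convenient, and in particular assume that $\Sigma f\subseteq V(f)$. Let $\Tf\subseteq T^*\U$ be the relative conormal space of $f$, that is, the closure of $\{(p,c\,d_pf)\mid p\notin\Sigma f,\ c\in\C\}$. Let $\Lambda_f$ be the part of $\Tf$ lying over $V(f)$. By \cite{BMM},
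\begin{equation}\label{eqn:SS}
SS(\psi_f\C^\bullet_\U)=\Lambda_f .
\end{equation}
The perverse sheaf $\phi_f[-1]\C^\bullet_\U[n+1]$ is a quotient of $\psi_f[-1]\C_\U^\bullet[n+1]$, so its microsupport is contained in $\Lambda_f$.

\begin{defin}[Massey \cite{MaIPA}]
The function $f$ is an \textbf{IPA-deformation} of $f_0$ if $\Lambda_f\cap\operatorname{im}dt$ has dimension at most zero at $(\0,d_\0t)$. It is a \textbf{null} IPA-deformation if, in addition, the relative polar curve $\Gamma^1_{f,t}$ is empty at $\0$.
\end{defin}

For an IPA-deformation, the second condition says that $f_a$ has no critical points in $B_\epsilon\setminus V(f_a)$ for $0<|a|\ll\epsilon\ll1$.

\begin{prop}\label{prop:null}
The following are equivalent:
\begin{enumerate}
\item $f$ is a null IPA-deformation;
\item $(\0,d_\0t)\notin\Lambda_f$;
\item there is a constant $C$ such that $|\pd f/\pd t|\leq C\,\|\nabla_\z f\|$ near $\0$.
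\end{enumerate}
\end{prop}

\begin{proof}
Both (2) and (3) say that $[d_pf]$ does not tend to $[dt]$ along any sequence of regular points $p\to\0$. If (2) holds, then $\Tf$ does not meet $\operatorname{im}dt$ near $(\0,d_\0t)$, which gives (1).

Now assume (1). The space $\Tf$ has pure dimension $n+2$, and $\operatorname{im}dt$ is smooth of codimension $n+1$. If (2) failed, their intersection would contain a curve through $(\0,d_\0t)$. By the IPA condition, this curve does not lie over $V(f)$. It therefore projects to a branch of $\Gamma^1_{f,t}$, a contradiction.
\end{proof}

\begin{rem}\label{rem:null}
Suppose that $f$ is null.
\begin{enumerate}
\item Since $\Lambda_f$ is closed, we may assume that $(p,d_pt)\notin\Lambda_f$ for all $p\in\U$.
\item Condition (3) gives $\Sigma f_a=\Sigma f\cap V(t-a)$.
\item Condition (3) also shows that $f(s^k,\z)$ is a null deformation with parameter $s$, for every $k\geq1$.
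\end{enumerate}
\end{rem}

For an analytic germ $Y\subseteq\U$ and $0<|a|\ll\epsilon\ll1$, we write
\[
Y(a)=Y\cap(\{a\}\times B_\epsilon)
\]
for the Milnor fiber of $t$ on $Y$. The next lemma is L\^e's argument from \cite{Le1}.

\begin{lem}\label{lem:euler}
If $f$ is null and $\0\in\Sigma f$, then $\chi\big((\Sigma f)(a)\big)=1$.
\end{lem}

\begin{proof}
Put $\Phi=\phi_f\C^\bullet_\U$. This complex is supported on $\Sigma f$, and its stalks compute the reduced cohomology of the Milnor fibers of $f$. Since $(\0,d_\0t)\notin SS(\Phi)$, we have $(\phi_t\Phi)_\0=0$. Hence
\[
H^*(\Phi)_\0\cong\mathbb H^*\big((\Sigma f)(a);\Phi\big),
\]
compatibly with the monodromy $T$ of $f$. By A'Campo \cite{AC1}, the Lefschetz number of $T$ on $H^*(\Phi)_p$ is $-1$ at every $p\in\Sigma f$. Decompose $\Phi$ into generalized eigenspaces of $T$, and use the additivity of the Euler characteristic over a stratification. The Lefschetz number on the right is then $-\chi((\Sigma f)(a))$, while on the left it is $-1$.
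\end{proof}

\section{The $V$-Filtration and the Minimal Exponent}\label{sec:V}

Let $\cB_f=\bigoplus_{j\geq0}\cO_\U\,\pd_\tau^j\delta$ be the direct image of the left $\cD_\U$-module $\cO_\U$ under the graph embedding $\tau=f$. Its Hodge filtration is
\[
F_q\cB_f=\bigoplus_{j\leq q}\cO_\U\,\pd_\tau^j\delta .
\]
Let $V^\bullet\cB_f$ be the Kashiwara--Malgrange filtration, indexed so that $\pd_\tau\tau-\eta$ is nilpotent on $\gr_V^\eta$. It is a decreasing, discrete filtration by $\cD_\U$-submodules, with $\delta\in V^{>0}$ and $\pd_\tau V^\eta\subseteq V^{\eta-1}$. All subquotients of $\cB_f$ carry the induced filtration $F$.

We use the following four facts.

\begin{enumerate}
\item[(H1)] (\cite{Sa1}, \cite{Sa2}.) For $\eta<1$, the operator $\pd_\tau$ induces isomorphisms $F_q\gr_V^\eta\to F_{q+1}\gr_V^{\eta-1}$. Up to a shift of $F$, each $(\gr_V^\eta,F)$ with $\eta<1$ is a direct summand of the filtered $\cD_\U$-module underlying the mixed Hodge module of vanishing cycles of $f$.

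\item[(H2)] (\cite[Lemme 5.1.13]{Sa1}.) If $(\mathcal N,F)$ underlies a mixed Hodge module, then $\gr^F\mathcal N$ is a Cohen--Macaulay module over $\gr^F\cD_\U$.

\item[(H3)] (\cite{Sa3}, \cite{Sa4}; see also \cite{MP}.) Let $m\geq0$ be an integer and let $0\leq\gamma<1$. Then $\ta_p(f)>m+\gamma$ if and only if $\pd_\tau^m\delta\in V^{>\gamma}$ near $p$. At a critical point $p$ of $f$, one has $\ta_p(f)\leq(n+1)/2$.

\item[(H4)] (\cite[Theorem 1.1]{DMST}, applied to $\cB_f$.) Suppose that $H=V(t-a)$ is non-characteristic for $\cO_\U[1/f]$. Then $V^\bullet\cB_{f_a}$ is the image of $V^\bullet\cB_f$ in $\cB_{f_a}=\cB_f/(t-a)\cB_f$.
\end{enumerate}

The characteristic variety of $\cO_\U[1/f]$ is the union of $\Lambda_f$ and the zero section (see \cite[Section 2]{He}). So (H4) applies to every slice of a null deformation.

Fix $\beta=m+\gamma$, with $m$ and $\gamma$ as in (H3), and set
\[
Y_\beta=\{p\in\U\mid\ta_p(f)\leq\beta\},\qquad
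\cQ=\cB_f/V^{>\gamma}\cB_f,\qquad
u=[\pd_\tau^m\delta]\in F_m\cQ .
\]
The $\cO_\U$-module $\gr^F_m\cQ$ is generated by the class of $u$. Thus
\begin{equation}\label{eqn:cyclic}
\gr^F_m\cQ=\cO_\U/\cI
\end{equation}
for a coherent ideal $\cI$. This is a microlocal, or higher, multiplier ideal in the sense of \cite{Sa4} and \cite{SY}. We recall its zero set.

\begin{lem}\label{lem:support}
We have $Y_\beta=\supp u=V(\cI)$. In particular, $Y_\beta$ is a closed analytic set.
\end{lem}

\begin{proof}
The first equality is (H3), and clearly $V(\cI)\subseteq\supp u$. Suppose that $u\neq0$ at $p$, and let $\eta\leq\gamma$ be the exact $V$-order of $\pd_\tau^m\delta$ at $p$. If some $\pd_\tau^j\delta$ with $j<m$ had exact order $\eta'\leq\eta$, then by (H1) the order of $\pd_\tau^m\delta$ would be $\eta'-(m-j)<\eta$. Hence $F_{m-1}\cB_f+V^{>\gamma}\subseteq V^{>\eta}$ at $p$. This module does not contain $\pd_\tau^m\delta$, so $p\in V(\cI)$.
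\end{proof}

The next proposition is where the null hypothesis meets Hodge theory.

\begin{prop}\label{prop:saturation}
Suppose that $f$ is null.
\begin{enumerate}
\item For all $q$ and all small $a$, including $a=0$, the function $t-a$ is a non-zero-divisor on the coherent $\cO_\U$-module $\gr^F_q\cQ$.
\item The $\cD_\U$-module $\cM=\cD_\U\cdot u\subseteq\cQ$ is holonomic, and no non-zero coherent subquotient of $\cM$ is supported in $V(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eta<1$. By (H1) and \eqref{eqn:SS}, the module $\gr_V^\eta$ is holonomic, with characteristic variety contained in $\Lambda_f$. Each irreducible component of that variety is the conormal variety of an irreducible set $Z$. If $Z\subseteq V(t-a)$, then this conormal variety contains $dt$ at the points of $Z$, contrary to Remark \ref{rem:null}(1). So $t-a$ vanishes identically on no component. By (H2), the module $\gr^F\gr_V^\eta$ has no embedded associated primes, and therefore $t-a$ is a non-zero-divisor on it.

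Since $F_q\cB_f\subseteq V^{>-q}$, the filtration $V$ induces a finite filtration on $\gr^F_q\cQ$. Its graded pieces are the modules $\gr_q^F\gr_V^\eta$ with $-q<\eta\leq\gamma$. This proves (1).

The module $\cM$ lies in $V^{>-m}/V^{>\gamma}$, which is a finite iterated extension of modules $\gr_V^\eta$ with $\eta<1$. So every coherent subquotient of $\cM$ is holonomic, with characteristic variety in $\Lambda_f$. If such a subquotient is non-zero, that variety contains the conormal variety of each component of its support. As above, no such component lies in $V(t)$.
\end{proof}

\begin{cor}\label{cor:slice}
If $f$ is null, then $\ta_p(f_a)=\ta_p(f)$ for all $p\in V(t-a)$ near $\0$.
\end{cor}

\begin{proof}
By (H3) and (H4), we have $\ta_p(f_a)>\beta$ if and only if $u\in(t-a)\cQ$ at $p$. This certainly holds if $u=0$ at $p$. Conversely, suppose that $u=(t-a)v$ at $p$. Proposition \ref{prop:saturation}(1) forces $v\in F_m\cQ$. Then $1\in(t-a)+\cI$ at $p$ by \eqref{eqn:cyclic}, so $p\notin V(\cI)$. By Lemma \ref{lem:support}, $\ta_p(f)>\beta$. Since $\beta$ was arbitrary, the claim follows.
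\end{proof}

\section{The Non-Splitting Theorem and Its Consequences}\label{sec:main}

The plan is as follows. A separation of $Y_\beta\setminus V(t)$ splits the $\cD$-module $\cM$. Proposition \ref{prop:saturation} shows that this splitting respects the Hodge filtration, even along $V(t)$. But the graded piece \eqref{eqn:cyclic} is a quotient of a local ring, and so it cannot split.

\subsection{Main Result}

\begin{prop}\label{prop:total}
Suppose that $f$ is null and that $\0\in Y=Y_\beta$. Then no irreducible component of the germ $(Y,\0)$ lies in $V(t)$, and the punctured Milnor tube
\[
Y\cap\big(\{0<|t|<\rho\}\times B_\epsilon\big),\qquad 0<\rho\ll\epsilon\ll1,
\]
is connected.
\end{prop}

\begin{proof}
At a generic point of a component lying in $V(t)$, the non-zero module $\cO_\U/\cI$ would be killed by a power of $t$. This contradicts Proposition \ref{prop:saturation}(1).

Each irreducible component of $(Y,\0)$ therefore meets the punctured tube in a non-empty connected set. If the punctured tube is disconnected, we can write $Y=Y'\cup Y''$ near $\0$, where $Y'$ and $Y''$ are non-empty unions of components and $Y'\cap Y''\subseteq V(t)$.

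The module $\cM$ is supported on $Y$ by Lemma \ref{lem:support}. Let $\cM'$ and $\cM''$ be its coherent $\cD_\U$-submodules of sections supported on $Y'$ and on $Y''$. Both $\cM'\cap\cM''$ and $\cM/(\cM'+\cM'')$ are supported in $V(t)$, so both vanish by Proposition \ref{prop:saturation}(2). Hence
\[
\cM=\cM'\oplus\cM'' .
\]
Write $u=u'+u''$ accordingly, on a neighborhood of $\0$. Near a point outside $Y''$ we have $u'=u$, and near a point outside $Y'$ we have $u'=0$. Thus $u'$ is a section of $F_m\cQ$ away from $V(t)$.

We claim that $u'\in F_m\cQ$ at the origin as well. Suppose that $u'\in F_q\cQ$ near $\0$, with $q>m$. Its class in the coherent module $\gr^F_q\cQ$ is supported in $V(t)$, so it is killed by a power of $t$. By Proposition \ref{prop:saturation}(1), the class is zero, and $u'\in F_{q-1}\cQ$. Descending induction on $q$ proves the claim.

Now choose $e\in\cO_{\U,\0}$ representing the class of $u'$ in $\gr^F_m\cQ=\cO_\U/\cI$. Near each point of $Y'\setminus V(t)$ we have $e-1\in\cI$, and near each point of $Y''\setminus V(t)$ we have $e\in\cI$. Since $V(\cI)=Y$, the function $e$ equals $1$ on $Y'\setminus V(t)$ and $0$ on $Y''\setminus V(t)$. The origin lies in the closure of both sets, which contradicts the continuity of $e$.
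\end{proof}

It remains to pass from the tube to a single fiber.

\begin{thm}\label{thm:main}
Suppose that $f$ is a null IPA-deformation and that $\0\in\Sigma f_0$. For $0<|a|\ll\epsilon\ll1$, the set
\[
\{p\in B_\epsilon\mid\ta_p(f_a)\leq\beta\}
\]
is empty if $\beta<\ta_\0(f_0)$, and is non-empty and connected if $\beta\geq\ta_\0(f_0)$. In particular, $\Sigma f_a\cap B_\epsilon$ is connected.
\end{thm}

\begin{proof}
By (H3) and the discreteness of $V$, there are only finitely many distinct sets $Y_\beta$ near $\0$. So we may treat one $\beta$ at a time. By Corollary \ref{cor:slice}, the set in question is $Y_\beta(a)$, and $\0\in Y_\beta$ if and only if $\beta\geq\ta_\0(f_0)$. If $\0\notin Y_\beta$, then $Y_\beta(a)$ is empty.

Assume that $\0\in Y_\beta$. By Proposition \ref{prop:total}, the fiber $Y_\beta(a)$ is non-empty, and the monodromy of $t$ permutes its connected components transitively. Let $k$ be the number of components. The $k$-th power of the monodromy then fixes each of them.

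Put $g(s,\z)=f(s^k,\z)$, which is null by Remark \ref{rem:null}(3). The map $(s,\z)\mapsto(s^k,\z)$ is a local isomorphism away from $V(s)$. Hence the punctured Milnor tube of $\{\ta(g)\leq\beta\}$ is the pullback of the punctured Milnor tube of $Y_\beta$ under $t=s^k$. This pullback has $k$ connected components. Proposition \ref{prop:total}, applied to $g$, gives $k=1$.

For the last assertion, take $\beta\geq(n+1)/2$. Then $Y_\beta=\Sigma f$ by (H3), and $(\Sigma f)(a)=\Sigma f_a\cap B_\epsilon$ by Remark \ref{rem:null}(2).
\end{proof}

\begin{exm}
Suppose that $f_0$ has an isolated critical point. Then $f$ is automatically an IPA-deformation, and it is null precisely when all the nearby critical points of $f_a$ lie on $V(f_a)$. These points form a finite set, which is connected by Theorem \ref{thm:main}. So there is just one, and we recover the theorem of Gabrielov, Lazzeri, and L\^e.
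\end{exm}

\begin{rem}
The sublevel sets carry more information than the critical locus does. For instance, in a null deformation the function $p\mapsto\ta_p(f_a)$ has at most one strict local minimum on $B_\epsilon$. Indeed, a strict local minimum with value $\beta$ is an isolated point of $Y_\beta(a)$, so it is all of $Y_\beta(a)$.
\end{rem}

\begin{cor}\label{cor:tree}
Suppose that $f$ is null, that $\0\in\Sigma f_0$, and that $\dim_\0\Sigma f_0\leq1$. Then $\Sigma f_a\cap B_\epsilon$ is contractible for $0<|a|\ll\epsilon\ll1$.
\end{cor}

\begin{proof}
We have $\dim_\0\Sigma f\leq2$, so $(\Sigma f)(a)$ has dimension at most one. It contains no compact curve, and hence has the homotopy type of a finite graph. This graph is connected by Theorem \ref{thm:main}, and has Euler characteristic $1$ by Lemma \ref{lem:euler}. So it is a tree.
\end{proof}

\subsection{Relationship with Hesse's Problem}

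Let $G$ be a reduced homogeneous polynomial of degree at least $2$ on $\C^{n+1}$, and let $X=V(G)\subseteq\PP^n$. The \textbf{polar image} $Z\subseteq\PP^{n*}$ is the closure of the image of the map $p\mapsto[d_pG]$. The Hessian determinant of $G$ vanishes identically if and only if $Z\neq\PP^{n*}$, that is, if and only if $X$ has polar degree zero. The hypersurface $X$ is a cone if and only if $Z$ lies in a hyperplane.

Hesse asserted that a hypersurface with vanishing Hessian is a cone, and Gordan and Noether found counterexamples; see \cite{CRS}. Siersma and Tib\u ar showed that a counterexample has no isolated singular points \cite{ST1}. In \cite{ST2}, they asked whether one can have a one-dimensional singular locus.

We need one classical fact \cite[Proposition 2.5]{CRS}: if the Hessian vanishes, then the dual variety $Z^*\subseteq\PP^n$ is contained in the singular locus of $X$.

\begin{cor}\label{cor:hessian}
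Suppose that $X$ has vanishing Hessian.
\begin{enumerate}
\item For every real $\beta$, the set $\{p\in X\mid\ta_p(X)\leq\beta\}$ is empty or connected. In particular, the singular locus of $X$ is connected.
\item If the singular locus of $X$ has dimension at most one, then $X$ is a cone.
\end{enumerate}
\end{cor}

\begin{proof}
The fiber of $\Lambda_G$ over $\0$ is the affine cone over $Z$. A generic linear form $t$ does not lie in this cone. By Proposition \ref{prop:null}, $G$ is then a null deformation with parameter $t$.

Each $Y_\beta$ is a cone, and scaling identifies $Y_\beta(a)$ with $Y_\beta\cap(\{1\}\times B_{\epsilon/|a|})$. Let $a\to0$. By Theorem \ref{thm:main}, the affine variety $Y_\beta\cap V(t-1)$ is empty or connected. It is dense in $\PP(Y_\beta)$, which proves (1).

For (2), choose $t$ so that, in addition, $V(t)$ meets the reduced singular locus of $X$ transversally. By Corollary \ref{cor:tree} and the same scaling, the affine part of the singular locus is contractible. The normalization of each affine curve in it therefore has first Betti number zero, and so has exactly one point at infinity. By transversality, the corresponding projective curve has degree one.

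Thus the singular locus of $X$ is a point or a finite union of lines. The irreducible variety $Z^*$ is contained in it, so $Z^*$ is a point or a line. By biduality, $Z$ is a proper linear subspace of $\PP^{n*}$, and $X$ is a cone.
\end{proof}

The bound in (2) is sharp. Perazzo's cubic $V(x_0x_3^2+x_1x_3x_4+x_2x_4^2)\subseteq\PP^4$ has vanishing Hessian, is not a cone, and is singular along a plane.

\subsection{Related Results in the Literature}

\begin{rem}
The classical non-splitting theorem has been extended to isolated critical points of functions on singular spaces by Jiang and Tib\u ar \cite{JT}. Massey \cite{MaEn} gives versions for isolated critical points with coefficients in a constructible complex. In Theorem \ref{thm:main} the ambient space is smooth, but the critical locus is arbitrary.
\end{rem}

\begin{rem}
For $0<\beta<1$, the set $Y_\beta$ is the non-klt locus of the pair $(\U,\beta\cdot\operatorname{div}f)$. Theorem \ref{thm:main} is thus analogous to the Koll\'ar--Shokurov connectedness principle \cite[Chapter 17]{Ko}, with the absence of a polar curve in place of a positivity hypothesis. The idea of exploiting the fact that a Hodge piece such as \eqref{eqn:cyclic} is a quotient of $\cO_\U$ is due to Schnell and Yang \cite{SY}. They use it to prove that the center of the minimal exponent is normal.
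\end{rem}

\begin{rem}
When $\Sigma f_a$ has dimension two or more, we have determined only its number of components and its Euler characteristic. We make no claim about its individual higher Betti numbers.
\end{rem}

\section{Coalescence and the L\^e Numbers}\label{sec:coalescence}

Theorem \ref{thm:main} forbids the splitting of points at which the minimal exponent drops. We now show that special points at which it does not drop can split.

\begin{exm}\label{exm:cubic}
Let $P=x^3+txy^2+zy^3$. Then
\[
P_t=xy^2,\qquad P_z=y^3,\qquad P_x=3x^2+ty^2 .
\]
Assume that $|t|\leq1$ and $|x|\leq1$. If $|x|\leq|y|$, then $|P_t|\leq|P_z|$. If $|x|>|y|$, then $|P_t|\leq|x|^2\leq|P_x|$. Hence
\begin{equation}\label{eqn:estimate}
|P_t|\leq|P_x|+|P_z|,
\end{equation}
and $P$ is a null deformation of $x^3+zy^3$.

For each value of $t$, the critical locus of the slice is the $z$-axis. The transversal singularity consists of three distinct lines, except where $27z^2+4t^3=0$. So the slice $t=0$ has one special point, and the nearby slices have two.
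\end{exm}

\subsection{Massey's Question}

We turn this example into a family by substituting a function for the parameter. This device comes from Fern\'andez de Bobadilla's examples \cite{Bo1}; see also \cite[Section 12]{BM}. For a germ $b\in\C\{w\}$ with $b(0)=0$, possibly $b=0$, put
\[
g_b(w,z,y,x)=x^3+b(w)\,xy^2+zy^3 .
\]
Its critical locus is the plane $\Pi=V(x,y)$. The map
\[
\pi_b(w,u,y)=\big(w,\,-u^3-b(w)u,\,y,\,uy\big)
\]
is finite, has image $V(g_b)$, and is one-to-one over the complement of $\Pi$. It is therefore the normalization of $V(g_b)$, which is an irreducible parameterized hypersurface.

For $p=(w,z)\in\Pi$, the number $r(p)$ of local branches of $V(g_b)$ at $p$ is the number of distinct roots of $u^3+b(w)u+z$. Let $\Delta_b=V(27z^2+4b(w)^3)\subseteq\Pi$ be the discriminant curve.

\begin{prop}\label{prop:le}
For every $b$, the coordinates $(w,z+y,y,x)$ are prepolar for $g_b$ at $\0$, and the L\^e numbers in these coordinates are
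\[
(\lambda^0,\lambda^1,\lambda^2)=(0,6,4).
\]
The generic L\^e numbers of $g_b$ are the same.
\end{prop}

\begin{proof}
The definitions are recalled in Section \ref{sec:appendix}. Near $\0$, the sets
\[
V(g_b)\setminus\Pi,\qquad \Pi\setminus\Delta_b,\qquad \Delta_b\setminus\{\0\},\qquad \{\0\}
\]
form a good stratification. Indeed, $g_b$ is analytically a product along $\Pi\setminus\Delta_b$, and Thom's condition holds at the generic points of a curve.

The hyperplane $V(w)$ is transverse to the first stratum, because $\pd g_b/\pd z=y^3\neq0$ there. It is also transverse to $\Pi$, and it meets $\Delta_b$ only at $\0$. The restrictions of $g_b$ to $V(w,z+y)$ and to $V(w,z+y,y)$ are $x^3-y^4$ and $x^3$, which have isolated critical points. Hence the coordinates are prepolar.

Put $v=z+y$, and write $g=g_b=x^3+bxy^2+vy^3-y^4$. Under the map $\sigma$ given by $x=uy$, the partial derivatives of $g$ in the coordinates $(w,v,y,x)$ become
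\[
g_x=y^2(3u^2+b),\qquad g_y=y^2(2bu+3v-4y),\qquad g_v=y^3 .
\]
The transversal singularity at a generic point of $\Pi$ has Milnor number $4$. So $\Lambda^2=4[\Pi]$, and $\lambda^2=4$.

On $V(g_x)\setminus\Pi$ we have $y\neq0$. Therefore $\Gamma^2=\sigma_*[W]$, where
\[
W=V(3u^2+b,\ 2bu+3v-4y).
\]
The cycle $\Gamma^2\cdot V(g_v)=3\,\sigma_*[W\cap V(y)]$ is supported in $\Pi$. It is thus equal to $\Lambda^1$, and $\Gamma^1=0$. We conclude that $\lambda^0=0$, and that
\[
\lambda^1=(\Lambda^1\cdot V(w))_\0=3\dim_\C\C\{u,v\}/(u^2,v)=6 .
\]

Now take generic coordinates. We again have $\lambda^2=4$. By \eqref{eqn:estimate}, the covector $dw$ is not in the fiber of $\Lambda_{g}$ over $\0$. This fiber is closed, so it does not contain a generic covector either, and $\lambda^0=0$. Finally, $\lambda^0-\lambda^1+\lambda^2$ is the same for all prepolar coordinates, by \eqref{eqn:euler}. Hence $\lambda^1=6$.
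\end{proof}

\begin{thm}\label{thm:massey}
For $k\geq1$, let $f_t=x^3+zy^3+t\,w^kxy^2$. The L\^e numbers of $f_t$ at $\0$ are $(0,6,4)$ for all $t$, both in generic coordinates and in the fixed prepolar coordinates $(w,z+y,y,x)$. For $t\neq0$, the germ $V(f_t)$ is not homeomorphic to $V(f_0)$, and its homeomorphism type determines $k$.
\end{thm}

\begin{proof}
We have $f_t=g_b$ with $b=tw^k$, so the first assertion is Proposition \ref{prop:le}.

The number of local branches of $V(f_t)$ at a point is the rank of its local homology in degree $6$. It is therefore preserved by homeomorphisms. For $t=0$, the cubic $u^3+z$ has either one or three distinct roots, so no point has exactly two branches. For $t\neq0$, the points with exactly two branches are those of $\Delta_b\setminus\{\0\}$. Hence $V(f_t)$ and $V(f_0)$ are not homeomorphic.

For $t\neq0$, the closure of the set of points with three branches is $\Pi$. So the homeomorphism type of the germ $V(f_t)$ determines that of the pair $(\Pi,\Delta_b)$. This in turn determines the Milnor number of the plane curve $\Delta_b=V(27z^2+4t^3w^{3k})$, which is $3k-1$.
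\end{proof}

Adding variables gives counterexamples in all the remaining dimensions.

\begin{cor}
Let $s\geq2$ and $n\geq s+2$. There is a family of reduced hypersurface germs in $\C^n$, with $s$-dimensional critical loci, whose generic L\^e numbers are constant and whose embedded topological type is not.
\end{cor}

\begin{proof}
Add to $f_t$ the squares of $n-s-2$ new variables, and regard the result as a function of $s-2$ further variables on which it does not depend. The only effect on the generic L\^e numbers is to shift their indices by $s-2$. The reduced Euler characteristics of the local Milnor fibers change only by a sign.

The blow-up of $\Pi$ is an embedded resolution of $V(f_t)$, and its exceptional divisor has multiplicity $3$. By A'Campo's formula \cite{AC2}, the Milnor fiber of $f_t$ at $p\in\Pi$ has Euler characteristic $3(2-r(p))$. Its reduced Euler characteristic is thus $2$, $-1$, or $-4$, according as $r(p)$ is $1$, $2$, or $3$.

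So a reduced Euler characteristic of absolute value $1$ occurs arbitrarily near $\0$ when $t\neq0$, and does not occur when $t=0$. The homotopy type of the Milnor fiber of a reduced germ is an invariant of its embedded topological type \cite{Le2}, and the result follows.
\end{proof}

\subsection{IPA-Deformations and Prepolar Deformations}

Every prepolar deformation is an IPA-deformation, and the converse is left open in \cite[Section 2]{He}. Coalescence shows that the converse fails, even for null deformations.

\begin{prop}
The function
\[
f(t,w,z,y,x)=x^2y^2+(z+t)x^4+(z-t)y^4
\]
on $\C^5$ is a null IPA-deformation with parameter $t$. The hyperplane $V(t)$ is not prepolar for any Thom $a_f$ stratification of $V(f)$ at $\0$.
\end{prop}

\begin{proof}
We have
\[
\frac{\pd f}{\pd t}=x^4-y^4,\qquad \frac{\pd f}{\pd z}=x^4+y^4,\qquad \frac{\pd f}{\pd x}=2xy^2+4(z+t)x^3 .
\]
If $|y|\leq|x|/2$ or $|x|\leq|y|/2$, then $|\pd f/\pd t|\leq2\,|\pd f/\pd z|$. Otherwise $|x|$ and $|y|$ are comparable, and near $\0$ we have $|\pd f/\pd x|\geq|xy^2|\geq|\pd f/\pd t|$. So $f$ is null by Proposition \ref{prop:null}.

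At the points where $y=z+t=0$ and $x\neq0$, we have $df=x^4(dz+dt)$. At the points where $x=z-t=0$ and $y\neq0$, we have $df=y^4(dz-dt)$. Hence both $dz+dt$ and $dz-dt$ lie in $\Tf$ over every point $p$ of the $w$-axis.

By the $a_f$ condition, both covectors annihilate the tangent space at $p$ to the stratum containing $p$. Then $dt$ annihilates it too. So $V(t)$ fails to be transverse to the stratification at every point of the $w$-axis.
\end{proof}

\section{Appendix: Prepolar Coordinates and L\^e Numbers}\label{sec:appendix}

We follow \cite{MaLe}. Let $g$ be an analytic germ at the origin of $\C^{d+1}$, with coordinates $(z_0,\dots,z_d)$.

A \textbf{good stratification} of $V(g)$ is an analytic stratification that satisfies Thom's $a_g$ condition and has the smooth part of $V(g)$ as a stratum. A hyperplane is \textbf{prepolar} if, near $\0$, it is transverse to all the strata of some good stratification, except possibly to $\{\0\}$. The coordinates are prepolar if each $V(z_i)$ is prepolar for the restriction of $g$ to $V(z_0,\dots,z_{i-1})$. Generic linear coordinates are prepolar.

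Let $\Gamma^{d+1}$ be the ambient space. The \textbf{relative polar cycles} $\Gamma^i$ and the \textbf{L\^e cycles} $\Lambda^i$ are defined by descending induction, through the equality
\[
\Gamma^{i+1}\cdot V\!\left(\frac{\pd g}{\pd z_i}\right)=\Gamma^i+\Lambda^i .
\]
Here $\Lambda^i$ collects the components contained in $\Sigma g$, and $\Gamma^i$ collects the others. The \textbf{L\^e numbers} are
\[
\lambda^i=\big(\Lambda^i\cdot V(z_0,\dots,z_{i-1})\big)_\0 .
\]
In prepolar coordinates they are defined, and the reduced Euler characteristic of the Milnor fiber $F_{g,\0}$ is
\begin{equation}\label{eqn:euler}
\widetilde\chi(F_{g,\0})=\sum_i(-1)^{d-i}\lambda^i .
\end{equation}

\begin{thebibliography}{99}

\bibitem{AC1} N. A'Campo, \emph{Le nombre de Lefschetz d'une monodromie}, Indag. Math. 35 (1973), 113--118.

\bibitem{AC2} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975), 233--248.

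\bibitem{BMM} J. Brian\c con, Ph. Maisonobe, and M. Merle, \emph{Localisation de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom}, Invent. Math. 117 (1994), 531--550.

\bibitem{CRS} C. Ciliberto, F. Russo, and A. Simis, \emph{Homaloidal hypersurfaces and hypersurfaces with vanishing Hessian}, Adv. Math. 218 (2008), 1759--1805.

\bibitem{DMST} A. Dimca, Ph. Maisonobe, M. Saito, and T. Torrelli, \emph{Multiplier ideals, $V$-filtrations and transversal sections}, Math. Ann. 336 (2006), 901--924.

\bibitem{ET} C. Eyral and \"O. Turhan, \emph{Bekka's $(c)$-regularity condition and families of line singularities with constant L\^e numbers}, arXiv:2508.14545.

\bibitem{Bo1} J. Fern\'andez de Bobadilla, \emph{Answers to some equisingularity questions}, Invent. Math. 161 (2005), 657--675.

\bibitem{Bo2} J. Fern\'andez de Bobadilla, \emph{Topological equisingularity of hypersurfaces with 1-dimensional critical set}, Adv. Math. 248 (2013), 1199--1253.

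\bibitem{BM} J. Fern\'andez de Bobadilla and M. A. Marco-Buzun\'ariz, \emph{Topology of hypersurface singularities with 3-dimensional critical set}, arXiv:1002.3774.

\bibitem{Ga} A. M. Gabrielov, \emph{Bifurcations, Dynkin diagrams, and modality of isolated singularities}, Funct. Anal. Appl. 8 (1974), 94--98.

\bibitem{He} B. Hepler, \emph{Deformation formulas for parameterized hypersurfaces}, arXiv:1711.11134.

\bibitem{JT} G. Jiang and M. Tib\u ar, \emph{Splitting of singularities}, arXiv:math/0010035.

\bibitem{Ko} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).

\bibitem{La} F. Lazzeri, \emph{A theorem on the monodromy of isolated singularities}, Ast\'erisque 7--8 (1973), 269--275.

\bibitem{Le1} L\^e D\~ung Tr\'ang, \emph{Une application d'un th\'eor\`eme d'A'Campo \`a l'\'equisingularit\'e}, Indag. Math. 35 (1973), 403--409.

\bibitem{Le2} L\^e D\~ung Tr\'ang, \emph{Topologie des singularit\'es des hypersurfaces complexes}, Ast\'erisque 7--8 (1973), 171--182.

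\bibitem{MaLe} D. B. Massey, \emph{L\^e cycles and hypersurface singularities}, Lecture Notes in Math. 1615, Springer, 1995.

\bibitem{MaEn} D. B. Massey, \emph{Enriched relative polar curves and discriminants}, arXiv:math/0607210.

\bibitem{MaIPA} D. B. Massey, \emph{IPA-deformations of functions on affine space}, Hokkaido Math. J. 47 (2018).

\bibitem{MP} M. Musta\c t\u a and M. Popa, \emph{Hodge ideals for $\Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma 8 (2020), e19.

\bibitem{Sa1} M. Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. 24 (1988), 849--995.

\bibitem{Sa2} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem{Sa3} M. Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France 122 (1994), 163--184.

\bibitem{Sa4} M. Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.

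\bibitem{SY} C. Schnell and R. Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

\bibitem{ST1} D. Siersma and M. Tib\u ar, \emph{Polar degree and vanishing cycles}, arXiv:2103.04402.

\bibitem{ST2} D. Siersma and M. Tib\u ar, \emph{Polar degree of hypersurfaces with 1-dimensional singularities}, arXiv:2105.05743.

\end{thebibliography}

\end{document}
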